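\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\STr}{{\rm STr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\stage}[1]{\bigskip\noindent{\sc #1}\par\nopagebreak\medskip}

\begin{document}

\title{\bf The Anti-Brane Force and the Giant Inflaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The giant inflaton scenario begins with anti-D3 branes drifting together on the
three-sphere at the tip of a conifold. Their mutual potential has been reported
both to behave as $-1/y^2$ and to vanish identically. We show that it does
neither. It cancels at second order in the three-form flux. At fourth order, for
separations $y$ small compared with the sphere, supergravity gives
$\STr{\cal M}^4\ln y/16\pi^2$, where ${\cal M}$ is the mass matrix on one
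anti-brane. On the conifold this is attractive. A one-loop calculation in the
worldvolume theory reproduces the coefficient, shows that the attraction
persists to zero separation, and gives a positive mass to scalars that were
thought to be massless. The logarithm leads to a closed formula for the number
of e-foldings. A small cloud of anti-branes in a strongly warped throat yields
only a few. On a weakly warped conifold it yields arbitrarily many, within the
conifold, probe and supergravity approximations and with a classical exit. This
last result assumes, as the original scenario did, a stabilized volume and
negligible breaking of the isometries by the bulk.
\end{abstract}

\section{Introduction}

A string model of inflation needs a store of vacuum energy, a slow clock, and a
way to release the energy when the clock runs out. The giant inflaton of
DeWolfe, Kachru and Verlinde (DKV) \cite{DKV} obtains all three from anti-D3
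branes in a flux compactification \cite{GKP}. The anti-branes settle on the
$S^3$ at the tip of a Klebanov-Strassler (KS) throat \cite{KS}, gather into one
cluster, and decay against the flux by way of an NS5-brane \cite{KPV}.

DKV found the gathering to be the most promising stage. They argued that
polarization of the flux produces an attractive potential $\propto-1/y^2$, and
obtained for the slow roll parameter
\begin{equation}\label{dkv}
|\eta|\gtrsim\frac{3K}{4g_sM}\exp\Big(\frac{4\pi K}{3g_sM}\Big),
\end{equation}
where $M$ and $K$ are the flux quanta. A conifold region exists only if
$z=e^{-2\pi K/g_sM}$ is small, so slow roll lay outside their approximations.

Later work left the force itself unsettled. Michel et al.\ \cite{MMPPS}
recovered the screening cloud in effective field theory. Bena, Gra\~na,
Kuperstein and Massai \cite{BGKM} studied a stack of $p$ anti-branes at
$g_sp\gg1$. They found no quadratic potential along the $S^3$, and argued that
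generically some oblique direction is repulsive. Bena, Bl{\aa}b\"ack and Turton
\cite{BBT} derived the worldvolume theory at $g_sp\ll1$, and concluded from its
finiteness that the potential along the $S^3$ vanishes to all loops. The
recent fully backreacted solutions \cite{Lust} are smeared over the sphere, and
so do not give the force. On the cosmological side, attention moved to the
cascade of annihilations that follows the gathering when $p\gg M$
\cite{GSV,DS}.

In this paper we compute the leading force. It arises two orders higher in the
flux than the force of \cite{DKV}, and it is attractive, with a logarithmic
potential. We then use it to count e-foldings. The bound (\ref{dkv}) turns out
to depend on strong warping, which is a separate condition from $z\ll1$.

We describe the background and collect the results in \S2. The force is derived
from supergravity in \S3, and independently from the gauge theory in \S4. We
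count e-foldings in \S5, apply the count to strong and weak warping in \S6, and
list some lessons and open points in \S7. Two appendices contain algebraic
details.

Several ingredients come from earlier work. The first-order flux near a stack,
and the fact that the second-order potential does not depend on the warp factor,
are due to Polchinski and Strassler \cite{PS}. The second-order fields in the
near-horizon limit were studied in \cite{PS,FM}, and the triangular structure of
the perturbation equations was emphasized in \cite{GMS}. The dilution of warping
at large volume is explained in \cite{GM}, and was applied to anti-brane uplift
in \cite{BCPZ}. Logarithmic inflaton potentials are familiar from supersymmetric
hybrid inflation \cite{DSS}.

\section{Anti-D3 Branes at the Tip}

\subsection{Setting: A Conifold with Adjustable Warping}

We set $\alpha'=1$ and write
\begin{equation}
ds^2=Z^{-1/2}dx_\mu dx^\mu+Z^{1/2}g_{ij}dy^idy^j,\qquad
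C_4=\frac{\alpha}{g_s}\,d^4x,\qquad u\equiv\tfrac12(Z^{-1}+\alpha).
\end{equation}
A slowly moving anti-D3 brane has kinetic energy
$\frac12Tg_{ij}\dot y^i\dot y^j$ and potential energy $2Tu$, where
$T=1/(8\pi^3g_s)$.

In the background the flux is imaginary self-dual (ISD), $u=1/Z$, and $g_{ij}$
is the deformed conifold. We choose coordinates so that $Z=1$ at the tip, and
let $R$ be the radius of the $S^3$. In terms of the KS radial coordinate
$\varrho$, the volume element is $\pi^3R^6\sinh^2\!\varrho\,d\varrho$, and the
distance from the sphere is $r\simeq R\varrho/2$ for small $\varrho$. The flux
fixes the warp factor up to an additive constant \cite{KS}:
\begin{equation}\label{Z0}
Z_0=1-\xi+\xi\,\frac{I(\varrho)}{I(0)},\qquad
I(\varrho)=\int_\varrho^\infty\! dx\,\frac{x\coth x-1}{\sinh^2x}
(\sinh2x-2x)^{1/3},
\end{equation}
where $I(0)\simeq0.718$ and
\begin{equation}\label{xi}
\xi=\Big(\frac43\Big)^{2/3}I(0)\,\frac{(g_sM)^2}{R^4}
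\simeq0.870\,\frac{(g_sM)^2}{R^4}.
\end{equation}
The strongly warped throat used in \cite{DKV} has $\xi=1$. Increasing the volume
of the compactification at fixed $z$ increases $R$ and takes $\xi$ to zero.
Every $0<\xi\le1$ is an exact solution.

Near the tip $I\simeq I(0)-\frac16(\frac43)^{1/3}\varrho^2$, so that
\begin{equation}\label{m}
u=1+\tfrac12m^2r^2+\dots,\qquad m=\frac{4g_sM}{3R^3},\qquad
m^2R^2\simeq2.04\,\xi .
\end{equation}
One anti-brane therefore carries three massless scalars and three of
mass-squared $2m^2$. It also carries three Weyl fermions of mass $m$, and a
massless photon and gaugino \cite{Grana,BBT}. Hence $\STr{\cal M}^2=0$, while
\begin{equation}
\STr{\cal M}^4=3(2m^2)^2-2\cdot3m^4=6m^4 .
\end{equation}

\subsection{The Three Results}

\stage{The Force}

Two stacks of $p_1$ and $p_2$ anti-branes at a distance $y\ll R$ on the sphere
have potential energy
\begin{equation}\label{main}
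V=c\,p_1p_2\ln y+{\rm const},\qquad
c=\frac{\STr{\cal M}^4}{16\pi^2}=\frac{3m^4}{8\pi^2}
=\frac{32}{27\pi^2}\frac{(g_sM)^4}{R^{12}} .
\end{equation}
At this order in the flux, supergravity gives no corrections in $g_sp_{1,2}$
and no many-body forces.

\stage{The Mass}

At weak coupling the logarithm turns over smoothly into a quadratic minimum at
$y\sim2\pi m$. The relative positions of $p$ coincident anti-branes along the
sphere acquire a mass
\begin{equation}\label{gap}
m_{\rm rel}^2=\frac{2\ln2}{\pi}\,g_sp\,m^2\qquad(g_sp\ll1).
\end{equation}

\stage{The Duration of Inflation}

Write the warped volume of the compactification as
$\int\!\sqrt g\,Z_0=\pi^3R^6w$. A cloud with root mean square separation
$X_0\ll R$ contracts in
\begin{equation}\label{N0}
N_0=\frac{8X_0^2}{3m^4R^6w}\simeq\frac{0.64}{\xi^2w}\,\frac{X_0^2}{R^2}
\end{equation}
e-foldings, up to an additive logarithm.

\section{Interbrane Attraction at Fourth Order in the Flux}

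Let $\tau=\tau_1+i\tau_2=g_s(C_0+ie^{-\phi})$, which equals $i$ in the
background, and let $G=(g_sF_3-\tau H_3)/\sqrt{\tau_2}$. We split $G=G_++G_-$
with $*G_\pm=\pm iG_\pm$, and define $\Lambda=G_+/Z$. All contractions use
$g_{ij}$. The product of two $k$-forms is bilinear and includes $1/k!$, and
$|G|^2=G\cdot\bar G$. Three-forms of the same duality have zero product. We
write $\iota_i$ for the interior product.

In these variables the field equations \cite{GKP,GMS} are
\begin{align}
\nabla^2u&=2Z|\partial u|^2+\tfrac12|\Lambda|^2,\label{eu}\\
{\cal D}G&=0,\qquad{\cal D}(\Lambda-uG)=0,\label{eG}\\
\nabla^2\tau&=-\frac{i}{\tau_2}(\partial\tau)^2-i\tau_2\,\Lambda\cdot G_-,
\label{et}\\
R_{ij}&=-2\partial_{(i}u\,\partial_{j)}Z-2Z^2\partial_iu\,\partial_ju
+\frac{\partial_{(i}\tau\,\partial_{j)}\bar\tau}{2\tau_2^2}
+\re\iota_{(i}\Lambda\cdot\iota_{j)}\overline{G_-},\label{eR}\\
-\nabla^2Z&=2\nabla\!\cdot\!(Z^2\partial u)-\tfrac12\big(|G_+|^2-|G_-|^2\big)
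+(2\pi)^4g_s\sum_ap_a\,\delta(y,y_a),\label{eZ}
\end{align}
where ${\cal D}\omega=d\omega+\frac{i}{2\tau_2}
(d\tau_1\wedge\omega-d\tau\wedge\bar\omega)$. The anti-branes appear only in
(\ref{eZ}). We treat the stacks as point sources on the $S^3$, and do not let
them turn on modes that grow towards the bulk.

\stage{Expansion in the Flux}

We expand in the strength of the background flux $G_0$ at fixed Calabi-Yau
metric, keeping all orders in $g_sp_a$. A subscript on $u$ or $\Lambda$ denotes
the order.

At order zero $u$ is constant and $Z=1+f$, where $f$ is harmonic and linear in
the $p_a$. Near a stack of $p$ anti-branes, $f=L^4/y^4$ with $L^4=4\pi g_sp$.

At first order (\ref{eG}) says that $\Lambda_1$ is closed and ISD. Any part of
$\Lambda_1-G_0$ in a nontrivial representation of $SO(4)$ is exact, because a
connected group acts trivially on cohomology. Its norm is then a boundary term,
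which vanishes for a decaying mode. The invariant part accompanies a shift in
the size of the sphere, of relative order $L^4/R^4$. This exerts no force along
the sphere, and we absorb it into $R$. Thus
\begin{equation}\label{first}
\Lambda_1=G_0,\qquad G_+=(1+f)G_0,\qquad dG_-=-df\wedge G_0 .
\end{equation}
This is the flux polarization found in \cite{DKV}.

At second order (\ref{eu}) becomes
\begin{equation}\label{second}
\nabla^2u_2=\tfrac12|G_0|^2 .
\end{equation}
The anti-branes have dropped out, so {\it there is no force between them at
second order in the flux}. The $1/y^2$ potential in \S3 of \cite{DKV} comes from
varying $G_+$ in the source $|G_+|^2/Z^2$ with $Z$ held fixed. Both are
multiplied by $1+f$, and the two changes cancel.

The metric perturbation $h_{ij}$ and $\delta\tau=\tau-i$ also begin at second
order:
\begin{equation}\label{ht}
\nabla^2\delta\tau=-iG_0\cdot G_-,\qquad
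\delta R_{ij}[h]=-2\partial_{(i}u_2\,\partial_{j)}f
+\re\iota_{(i}G_0\cdot\iota_{j)}\overline{G_-}.
\end{equation}
Let $\delta\Lambda$ and $\delta u$ be the changes in $\Lambda_3$ and $u_4$ due to
the anti-branes. At third order, (\ref{eG}) says that
\begin{equation}\label{Xi}
\Xi\equiv\delta\Lambda-u_2(fG_0+G_-)
-\tfrac i2\big(\delta\tau\,\bar G_0-\delta\tau_1G_0\big)
\end{equation}
is closed. Self-duality of $\Lambda$ in the perturbed metric, whose vielbein is
$1+h/2$, requires
\begin{equation}\label{dual}
\delta\Lambda_-=\tfrac12\big(h_{ij}\,dy^i\wedge\iota_jG_0\big)_- .
\end{equation}
For an ISD form $\re\iota_iG_0\cdot\iota_j\bar G_0=\frac12|G_0|^2g_{ij}$. Using
this, in de Donder gauge, (\ref{eu}) gives at fourth order
\begin{equation}\label{fourth}
\nabla^2\delta u=h^{ij}\nabla_i\nabla_ju_2-\tfrac14h^i{}_i|G_0|^2
+2f|\partial u_2|^2+\re\delta\Lambda\cdot\bar G_0 .
\end{equation}

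The chain (\ref{first})--(\ref{fourth}) is linear in $f$, although we never
assumed that $f$ is small. The corrections to $Z$ are nonlinear, but they do not
reach $u$ until sixth order. The fourth-order potential is therefore a sum over
pairs, and it is enough to consider one stack.

\stage{The Fields near a Stack}

Every term in (\ref{fourth}) already contains four powers of the flux. To find
the most singular part of $\delta u$ we may thus take the metric flat, $G_0$
constant and $f=L^4/y^4$. The stack sits at a critical point of $u_2$, so
\begin{equation}
u_2=\tfrac12U_{ij}y^iy^j,\qquad\sigma\equiv\tr U=\tfrac12|G_0|^2 .
\end{equation}
It costs nothing to keep $U$ and $G_0$ general. From here on we drop the
subscript on $G_0$. In a suitable unitary frame $e^a$, any ISD form is
\begin{equation}\label{Gform}
G=\sqrt2\,\big(m_1\,\bar e^1e^2e^3+m_2\,e^1\bar e^2e^3+m_3\,e^1e^2\bar e^3
+m_4\,\bar e^1\bar e^2\bar e^3\big).
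\end{equation}
The $|m_a|$ are the fermion masses on an anti-brane \cite{Grana,BGKNP}, and the
scalar mass-squared matrix is $2U$. We have $\sigma=\sum|m_a|^2$, and we put
$\sigma_4=\sum|m_a|^4$.

Let $\hat y$ be the radial unit vector and
$Y_{ij}=\hat y_i\hat y_j-\frac16\delta_{ij}$. The reflected form
$G'=G-2\hat y\wedge\iota_{\hat y}G$ has the opposite duality to $G$. Since
$d(y^{-4}G)=-4y^{-5}\hat y\wedge G$ and $d(y^{-4}G')=2y^{-5}\hat y\wedge G$,
equation (\ref{first}) is solved by
\begin{equation}
G_-=2fG',
\end{equation}
as in \cite{PS}. The sources in (\ref{ht}) involve two bilinears, which are
worked out in appendix A:
\begin{equation}\label{bil}
G\cdot G'=-2P_{ij}Y_{ij},\qquad
S_{ij}\equiv\re\iota_{(i}G\cdot\iota_{j)}\bar G'
=-\tfrac65\sigma Y_{ij}-2(CY)_{ij}.
\end{equation}
Here $P_{ij}=\iota_iG\cdot\iota_jG$ is traceless, $C_{ikjl}$ is the Weyl part of
$\re G_{ikq}\bar G_{jlq}$, and $(CY)_{ij}=C_{ikjl}Y_{kl}$.

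Now $\nabla^2y^{-2}=-4y^{-4}$, $\nabla^2(y^{-2}Y)=-16y^{-4}Y$, and
$\delta R_{ij}=-\frac12\nabla^2h_{ij}$. With $\hat U$ the traceless part of $U$,
the Einstein equation reads
\begin{equation}
-\tfrac12\nabla^2h=f\big(\tfrac43U+4\{\hat U,Y\}-\tfrac{16}{15}\sigma Y-4CY\big).
\end{equation}
The solution of (\ref{ht}) is therefore
\begin{equation}\label{sol}
\delta\tau=-\frac{iL^4}{4y^2}P_{ij}Y_{ij},\qquad
h=\frac{L^4}{y^2}\Big(\tfrac23U+\tfrac12\{\hat U,Y\}
-\tfrac2{15}\sigma Y-\tfrac12CY\Big).
\end{equation}
The $\sigma$, $\hat U$ and $C$ parts of $h$ each satisfy the gauge condition
$\partial_ih_{ij}=\frac12\partial_jh_{ii}$.

\stage{The Logarithm}

The right side of (\ref{fourth}) is $L^4/y^2$ times a function of $\hat y$. Its
nonconstant harmonics produce terms in $\delta u$ that depend on $\hat y$ alone.
Because $\nabla^2\ln y=4/y^2$, its average over the $S^5$ produces a logarithm.
We need only this average. We evaluate it at $L=y=1$, using
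\begin{equation}
\av{Y_{ij}}=0,\qquad\av{Y_{ij}Y_{kl}}=\tfrac1{48}
\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}
-\tfrac13\delta_{ij}\delta_{kl}\big).
\end{equation}
The first three terms of (\ref{fourth}) give
\begin{equation}\label{three}
\tfrac23\tr U^2-\tfrac13\sigma^2+\tfrac13\tr U^2=\tr U^2-\tfrac13\sigma^2 .
\end{equation}

The last term can be found without solving for $\delta\Lambda$. The components
of $\Xi$ scale as $y^{-2}$, and
$d(\Xi\wedge\iota_y\bar G)=-3\,\Xi\wedge\bar G$. Stokes' theorem on a ball gives
$3\av{\Xi\wedge\bar G}=4\av{\Xi\wedge\hat y\wedge\iota_{\hat y}\bar G}$, that is,
$\av{\Xi\wedge(\bar G+2\bar G')}=0$. As $\bar G$ and $\bar G'$ have opposite
dualities, this means
\begin{equation}
\av{\Xi\cdot(\bar G-2\bar G')}=0 .
\end{equation}
We insert (\ref{Xi}) and use (\ref{dual}), which gives
$2\,\re\delta\Lambda\cdot\bar G'=h_{ij}S_{ij}$. The $\delta\tau_1$ term averages
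to zero, and we are left with
\begin{equation}\label{last}
\av{\re\delta\Lambda\cdot\bar G}=\av{h_{ij}S_{ij}}-3|G|^2\av{u_2}
-\re\av{i\,\delta\tau\,\bar G\cdot\bar G'} .
\end{equation}
We have $\av{u_2}=\sigma/12$, $\tr Y^2=\frac56$,
$\av{|P_{ij}Y_{ij}|^2}=\frac1{24}\tr P\bar P$ and
$\av{\tr(CY)^2}=\frac1{32}C^2$, where $C^2=C_{ikjl}C_{ikjl}$. Cross terms between
$\sigma$, $\hat U$ and $C$ average to zero, since these lie in different
representations of $SO(6)$. The three terms of (\ref{last}) are then
\begin{equation}\label{lastval}
\big(\tfrac2{15}\sigma^2+\tfrac1{32}C^2\big)-\tfrac12\sigma^2
+\tfrac1{48}\tr P\bar P .
\end{equation}
In appendix A we prove that
\begin{equation}\label{quartic}
\tfrac1{32}C^2+\tfrac1{48}\tr P\bar P=\tfrac7{10}\sigma^2-\tfrac12\sigma_4 .
\end{equation}
When (\ref{three}) and (\ref{lastval}) are added, the terms in $\sigma^2$ cancel:
\begin{equation}
\av{\nabla^2\delta u}=\frac{L^4}{y^2}\big(\tr U^2-\tfrac12\sigma_4\big)
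=\frac{L^4}{4y^2}\,\STr{\cal M}^4 .
\end{equation}
Finally $TL^4=p/2\pi^2$, so a test anti-brane has potential
\begin{equation}\label{general}
2T\,\delta u=\frac{p}{16\pi^2}\,\STr{\cal M}^4\,\ln y
+(\mbox{a function of }\hat y).
\end{equation}

On the conifold, the $SO(3)$ that fixes the stack makes the last term the same
in all directions along the sphere. It also forces the primitive $(2,1)$ flux to
have $m_1=m_2=m_3$ and $m_4=0$. By (\ref{m}), $U={\rm diag}(0,0,0,m^2,m^2,m^2)$,
and so $|m_1|=m$. This establishes (\ref{main}).

\stage{Range of Validity}

The corrections to the force can be estimated by power counting.

Curvature, gradients of the flux and regular homogeneous solutions contribute at
relative order $y^2/R^2$, up to logarithms. Terms of order $y/R$ are excluded by
the $\mathbb Z_2$ symmetry of KS, which can be taken to act as $y^i\to-y^i$.
Near the stack our expansion is one in $m^2y^2$ and $m^2L^4/y^2$, so it applies
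there even when $\xi=1$.

A stack that has polarized to a radius $r_0$ has additional multipoles, set by
its binding energy $Tpm^2r_0^2$. They enter at relative order $r_0^2/y^2$. Here
it matters that the leading binding energy is independent of $Z$ \cite{PS}, so
that it is not a source for $u$.

Terms of order $\alpha'^2$ in the brane action can contribute at relative order
$1/(m^2y^6)$ at most. In the KS throat they are negligible for
$R^{1/3}\ll y\ll R$.

\section{The Force in the Worldvolume Theory}

For $g_sp\ll1$ and $y\ll1$ the appropriate description is the gauge theory
derived in \cite{BBT}. It is ${\cal N}=4$ Yang-Mills theory with superpotential
\begin{equation}
W\propto\Tr\big(\tfrac12m\,\varphi_k\varphi_k
+\tfrac13\epsilon_{ijk}\varphi_i\varphi_j\varphi_k\big),\qquad
\varphi_k=\Phi_k+i\Psi_k,
\end{equation}
together with a $B$-term that cancels the mass of the scalars $\Phi_k$ along the
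sphere. Denote the six hermitian scalars by $\phi_I$. With kinetic term
$\frac12\Tr(\partial\phi_I)^2$ and an overall factor $1/2\pi g_s$, the potential
is
\begin{equation}
\Tr\Big(-\tfrac14[\phi_I,\phi_J]^2
+im\,\epsilon_{ijk}(\Phi_i\Phi_j\Psi_k+\Psi_i\Psi_j\Psi_k)+m^2\Psi_k\Psi_k\Big).
\end{equation}
This is the weakly coupled frame, not the S-dual frame used for the matrix
potential in \cite{DKV,KPV}.

Two anti-branes at distance $y$ correspond to
$\Phi_3={\rm diag}(\mu/2,-\mu/2)$, with $\mu=y/2\pi$. Only the off-diagonal
fields have masses that depend on $\mu$. The complex vector has mass-squared
$\mu^2$, and $\Psi_3$ has $\mu^2+2m^2$. Each of the pairs $(\Phi_1,\Psi_2)$ and
$(\Phi_2,\Psi_1)$ has the first matrix below as its mass-squared matrix. The
four Dirac fermions have the other two as their mass matrices, up to phases:
\begin{equation}
\begin{pmatrix}\mu^2&\pm im\mu\\ \mp im\mu&\mu^2+2m^2\end{pmatrix},\qquad
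\begin{pmatrix}m&\mu\\-\mu&m\end{pmatrix},\qquad
\begin{pmatrix}0&\mu\\ \mu&m\end{pmatrix}.
\end{equation}
The squares of the masses sum to $8\mu^2+6m^2$ for both bosons and fermions. The
fourth powers sum to $8\mu^4+16m^2\mu^2+12m^4$ for bosons, and to
$8\mu^4+16m^2\mu^2+6m^4$ for fermions.

There is thus no divergence that depends on $\mu$, in agreement with the
finiteness used in \cite{BBT}. But the finite part of the potential does not
vanish. Set $m=1$, let $\kappa=k^2$ be the squared loop momentum, and put
$t=\kappa+\mu^2$. The one-loop potential \cite{CW} is
\begin{equation}
V=\frac1{16\pi^2}\int_0^\infty\!\kappa\,d\kappa\,
\ln\frac{t^3(t+2)(t^2+t+\kappa)^2}{(t+1)^4(t^2+\kappa)^2},
\end{equation}
up to a divergent constant. The $\mu^2$ derivative of the logarithm is
\begin{equation}
\frac3t+\frac1{t+2}-\frac4{t+1}+\frac{4t+2}{t^2+t+\kappa}-\frac{4t}{t^2+\kappa}.
\end{equation}
Separating off its value at $\kappa=0$ with $t$ fixed, we obtain
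\begin{equation}\label{loop}
\frac{dV}{d\mu^2}=\frac1{16\pi^2}\int_0^\infty\!\kappa\,d\kappa
\left[\frac2{t(t+1)(t+2)}+\frac{2\kappa}t
\Big(\frac2{t^2+\kappa}-\frac{2t+1}{t+1}\,\frac1{t^2+t+\kappa}\Big)\right].
\end{equation}
The integral converges. The integrand is positive, because $(2t+1)/(t+1)<2$.
{\it The one-loop force is attractive at every separation.}

For $\mu\gg1$ the bracket tends to $2/t^3+6\kappa/t^4$, and the integral tends
to $3/\mu^2$. Restoring $m$,
\begin{equation}
V\simeq\frac{3m^4}{8\pi^2}\ln\mu\qquad(\mu\gg m),
\end{equation}
in exact agreement with the supergravity result (\ref{main}).

At $\mu=0$ the bracket equals $8/[\kappa(\kappa+1)(\kappa+2)]$, and the integral
equals $8\ln2$. Hence
\begin{equation}
V\simeq\frac{\ln2}{2\pi^2}\,m^2\mu^2\qquad(\mu\ll m).
\end{equation}
For $p$ anti-branes with eigenvalues $\mu_a$ summing to zero, we add this over
pairs and use $\sum_{a<b}(\mu_a-\mu_b)^2=p\sum\mu_a^2$. The kinetic term is
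$\sum\dot\mu_a^2/4\pi g_s$, and (\ref{gap}) follows. Any loop-induced mixing of
$\Phi$ with the heavy $\Psi$ would shift this mass-squared only at order
$(g_sp)^2$. The weakly coupled theory therefore has no brane-repelling tachyon.

\section{Counting the E-foldings}

Divide the $p$ anti-branes into $n$ equal stacks, spread over a region small
compared with $R$. As in \cite{DKV}, we assume that the volume is stabilized,
that the bulk produces no appreciable potential on the sphere, and that the
vacuum energy is $2pT$. From now on $L^4=4\pi g_sp$ refers to the total charge.
The Planck mass and the Hubble rate are
\begin{equation}\label{hubble}
M_p^2=\frac{T^2}\pi\int\!\sqrt g\,Z_0=\pi^2T^2R^6w,\qquad
H^2=\frac{2pT}{3M_p^2}=\frac{4L^4}{3R^6w}.
\end{equation}
The interaction energy is a fraction of order $m^4L^4\ll1$ of the total, so $H$
is constant. Relative to the center of mass, the stacks obey
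\begin{equation}\label{motion}
\ddot y_a+3H\dot y_a=-\gamma\,\frac{\partial F}{\partial y_a},\qquad
F=\sum_{a<b}\ln|y_a-y_b|,\qquad\gamma=\frac{cp}{nT}.
\end{equation}

The logarithm has the special property
$\sum_ay_a\cdot\partial F/\partial y_a=n(n-1)/2$, whatever the configuration.
Contracting (\ref{motion}) with $\dot y_a+3Hy_a$ therefore gives
\begin{equation}\label{law}
\frac d{dt}\Big(\tfrac12\sum_a|\dot y_a+3Hy_a|^2+\gamma F\Big)
=-\tfrac32H\gamma\,n(n-1).
\end{equation}
Let $\bar y$ be the geometric mean of the separations. Integrating (\ref{law}),
the number of e-foldings between any two times is
\begin{equation}\label{exact}
N=\left[\frac{\sum_a|\dot y_a+3Hy_a|^2}{3\gamma\,n(n-1)}
+\frac13\ln\bar y\right]^{\rm initial}_{\rm final}.
\end{equation}
This uses neither a slow roll approximation nor the mean field approximation of
\cite{DKV}.

Let $X^2=\frac2{n-1}\sum|y_a|^2$ be the mean square separation, and release the
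stacks from rest at $X=X_0$. The initial value of the first term in
(\ref{exact}) is
\begin{equation}
N_0=\frac{3H^2X_0^2}{2\gamma n}=\frac{T^2X_0^2}{cM_p^2},
\end{equation}
which is (\ref{N0}). Its final value is nonnegative, and initially
$\bar y\le X_0$. So for as long as the separations exceed the distance $y_*$ at
which (\ref{main}) fails,
\begin{equation}\label{upper}
N\le N_0+\tfrac13\ln(X_0/y_*).
\end{equation}
Close encounters change little. Suppose the logarithm is replaced inside $y_*$
by an attractive core of depth $d$, such as the one found in \S4. The same steps
give (\ref{upper}) with $d/3$ added on the right, provided each e-folding is
weighted by the fraction of pairs outside the core.

For a bound in the other direction, contract (\ref{motion}) with $y_a$ and drop
the positive kinetic term:
\begin{equation}
\Big(\frac{d^2}{dt^2}+3H\frac d{dt}\Big)X^2\ge-2\gamma n
=-\frac{3H^2X_0^2}{N_0}.
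\end{equation}
Starting from rest, this implies $dX^2/dt\ge-HX_0^2/N_0$, and so
\begin{equation}\label{lower}
X^2\ge X_0^2\,(1-N/N_0).
\end{equation}

\stage{Condition for Inflation}

By (\ref{upper}) and (\ref{lower}), the condition for a long inflationary stage
is $N_0\gg1$. We must still show that the stacks need not meet prematurely. In
appendix B we construct, for every $n$, a solution of (\ref{motion}) that
contracts without changing shape and satisfies
\begin{equation}\label{spacing}
|y_a-y_b|\ge X/\sqrt{3n},\qquad|y_a|\le\sqrt3\,X .
\end{equation}
Along it $X$ is a single inflaton, obeying $\ddot X+3H\dot X=-\gamma n/X$. Its
initial slow roll parameter is
\begin{equation}\label{eta}
\eta=-\frac1{2N_0}\simeq-0.78\,\xi^2w\,\frac{R^2}{X_0^2}.
\end{equation}

\section{The Viability of the Clustering Stage}

The conifold region extends to $\varrho_{\max}\simeq\ln(1/z)$, and so
$w\ge\int_0^{\varrho_{\max}}Z_0\sinh^2\!\varrho\,d\varrho$.

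\stage{Strong Warping}

We have $x\coth x-1\le x^2/3$ and $\sinh2x-2x\le\frac43\sinh^3x$. The integrand
of $I$ is therefore at most $\frac13(\frac43)^{1/3}x$, and
$Z_0\ge1-0.256\,\varrho^2$. Even if we trust the conifold only out to
$\varrho=1$, this gives $w\ge0.28$. At $\xi=1$ we also have
$y_*\gtrsim2\pi m>R/g_sM$. Then (\ref{upper}) becomes
\begin{equation}\label{nogo}
N\le2.3\,\frac{X_0^2}{R^2}+\frac13\ln(g_sM).
\end{equation}
This is less than six for $g_sM\le10^4$. Shortening a strongly warped throat,
the remedy suggested in \cite{DKV}, does not make such a cloud inflate. More
generally, $N_0\ge60$ requires $\xi\le0.2\,X_0/R$.

\stage{Weak Warping}

Now let $\xi$ become small at fixed $z$. Then $w$ tends to a constant fixed by
the unwarped geometry, and $N_0$ grows as $\xi^{-2}$. The larger sphere makes
the exit harder, however, and we must check that it survives. For a sphere of
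radius $R$, the NS5-brane potential of \cite{KPV} is
\begin{equation}
V(\psi)=\frac{MT}\pi\,(D+Q),\qquad Q=\frac{\pi p}M-\psi+\tfrac12\sin2\psi,\qquad
D=\sqrt{b^4\sin^4\psi+Q^2},
\end{equation}
where $b^2=R^2/g_sM$, and $MQ/\pi$ is the remaining anti-brane charge. Its slope
is
\begin{equation}
V'=\frac{2MT\sin^2\psi}{\pi D}\,\big(b^4\sin\psi\cos\psi-Q-D\big).
\end{equation}
Since $D\ge Q$, there is no barrier while $Q\ge b^4/4$, that is, while the
charge exceeds
\begin{equation}
p_*=\frac{Mb^4}{4\pi}\simeq0.069\,\frac M\xi .
\end{equation}

Take $p=\nu p_*$ with $\nu>1$. For $n\gg\nu$ each stack is metastable, with
radius $r_0\simeq\nu R/2n$. Once the stacks have merged into one five-brane, as
in \cite{DKV}, it rolls classically. It crosses the sphere repeatedly, as in
\cite{GSV}, and meets no barrier until a fraction $1-1/\nu$ of the charge is
gone.

We can now choose the parameters in order:
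\begin{enumerate}
\item Fix $g_s$, $z$ and $X_0/R$, each as small as desired.
\item Fix $\xi$ by (\ref{N0}), so that $N_0$ is as large as desired.
\item Fix $\nu>1$ and $n\gg(\nu R/X_0)^2$. By (\ref{spacing}), $r_0$ is then
much smaller than every separation while the cloud contracts by a fixed factor.
\item Send $M\to\infty$, with $K$, $p$ and $R^2$ proportional to $M$.
\end{enumerate}
The last step leaves $N_0$ and $mR$ unchanged, while
\begin{equation}\label{control}
\frac{L^4}{R^4}=\frac\nu{g_sM},\qquad
\frac p{g_sM^2}\simeq\frac{0.069\,\nu}{\xi\,g_sM},\qquad
H^2R^2=\frac{4\nu}{3w\,g_sM}
\end{equation}
all tend to zero, as does $p/KM$.

Backreaction on the conifold is therefore negligible. In particular $p/g_sM^2$
falls far below the critical value $1/93$ found for the KS throat in
\cite{Lust}. All separations become large compared with $L$ and with the string
length. The Hubble rate falls below $m$ and the Kaluza-Klein scale, so the
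static force applies. For the same reason, Hubble friction does not stop the
five-brane at the poles, where $V'=0$.

By (\ref{lower}), the cloud inflates for at least $\frac89N_0$ e-foldings before
it shrinks to a third of its size. Under the assumptions stated in \S5, {\it the
clustering stage can give any number of e-foldings at $z\ll1$, with a classical
exit}. The bound (\ref{dkv}) is replaced by (\ref{eta}), which can be made as
small as we like.

\stage{The Price}

This is a statement about the local model. We have not constructed a
compactification that realizes it, and three requirements stand in the way.

First, the anti-brane energy is no longer redshifted, so the volume must be
stabilized at a correspondingly high scale.

Second, the bulk generically breaks $SO(4)$ and generates a potential on the
sphere \cite{AAB}. The resulting variation of $u$ across the cloud must be small
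compared with $m^4L^4$. This is a tuning, and it becomes more severe as $M$
grows.

Third, the tadpole limits $M$. For $N_0=60$, $w=15$ and $X_0=R/3$ we need
$\xi\simeq0.009$ and $p_*\simeq8M$. The choice $g_s=0.1$, $M=1200$, $K=45$ gives
$z\simeq0.1$ and $p_*/KM\simeq0.17$. It has $MK=54000$, to be compared with the
largest known tadpole, $75852$ (see \cite{Lust}). Known geometries thus allow
only a modest approach to the limit (\ref{control}).

\section{Discussion}

We end with four remarks.

\medskip\noindent$\bullet$
Anti-branes do polarize the flux, but the polarization produces no force at
leading order. Equation (\ref{second}) also accounts for the vanishing quadratic
term along the sphere found in \cite{BGKM}. That flat direction is lifted at the
next order, and the lifting draws the anti-branes together.

\medskip\noindent$\bullet$
The sign of the force depends on the type of flux. Suppose we add a $(0,3)$
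component with $|m_4|=m'$, preserving $SO(4)$. Then $\tr U^2=\sigma^2/3$, and
the coefficient in (\ref{general}) becomes
$\STr{\cal M}^4=6m^4+8m^2m'^2-\frac23m'^4$. The anti-branes repel if
$m'^2>(6+3\sqrt5)m^2$.

\medskip\noindent$\bullet$
The calculations of \S3 and \S4 apply on opposite sides of the string length,
yet give the same logarithm. This resembles the agreement of the $v^4$ force
between moving D-branes \cite{DKPS}. A likely reason is that $\STr{\cal M}^4$ is
the coefficient of a conformal anomaly, of the kind studied holographically in
\cite{Taylor}. We have not computed the annulus amplitude that would connect the
two regimes.

\medskip\noindent$\bullet$
We have determined the potential only for $y\ll R$. For anti-branes spread over
the whole sphere we expect (\ref{N0}) to hold with a different numerical
coefficient. To find it one must solve (\ref{first})--(\ref{fourth}) on the full
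conifold when $\xi\ll1$, and the linearized equations about KS when $\xi=1$.

\appendix

\section{Algebra of the Flux}

An ISD form transforms in the ${\bf10}$ of $SO(6)\simeq SU(4)$, that is, as a
symmetric $4\times4$ matrix. Diagonalizing this matrix gives (\ref{Gform}). The
product ${\bf10}\otimes\overline{\bf10}={\bf1}\oplus{\bf15}\oplus{\bf84}$
contains no traceless symmetric two-tensor. It follows that
$\re\iota_iG\cdot\iota_j\bar G=\sigma\delta_{ij}$, and that
\begin{equation}\label{W}
W_{ikjl}\equiv\re G_{ikq}\bar G_{jlq}
=\tfrac25\sigma(\delta_{ij}\delta_{kl}-\delta_{il}\delta_{kj})+A_{ikjl}+C_{ikjl},
\end{equation}
where $A$ is totally antisymmetric and $C$ has the symmetries of a Weyl tensor.
From the definition of $G'$,
\begin{equation}
G\cdot G'=-2\,\iota_{\hat y}G\cdot\iota_{\hat y}G,\qquad
S_{ij}=\sigma\delta_{ij}-2\sigma\hat y_i\hat y_j-2W_{ikjl}\hat y_k\hat y_l .
\end{equation}
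Substituting (\ref{W}) gives (\ref{bil}). The average $\av{\tr(CY)^2}=C^2/32$
follows from $C_{ikjl}C_{iljk}=\frac12C^2$.

The left side of (\ref{quartic}) is an invariant of degree two in each of $G$ and
$\bar G$. Since ${\rm Sym}^2\,{\bf10}={\bf35}\oplus{\bf20'}$, there are exactly
two such invariants, $\sigma^2$ and $\sigma_4$. It is therefore enough to check
two fluxes. We regard the tensors in (\ref{W}) as operators on the fifteen
two-forms. The first term is $\frac25\sigma$ times the identity, and $C^2$ is
four times the sum of the squared eigenvalues of $C$.

\medskip\noindent
(i) Let only $m_4$ be nonzero, so that $\sigma_4=\sigma^2$ and $P=0$. The
two-forms split into the K\"ahler form $J$, six forms of type $(2,0)+(0,2)$, and
eight primitive $(1,1)$ forms. On these $W$ has eigenvalues $\sigma(0,1,0)$. The
only $U(3)$-invariant four-form is $J\wedge J$, whose eigenvalues are
proportional to $(2,1,-1)$. Projecting $W$ onto it gives
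$A=\frac\sigma3(2,1,-1)$. Hence $C=\frac\sigma{15}(-16,4,-1)$ and
$C^2=\frac{32}5\sigma^2$. Both sides of (\ref{quartic}) equal $\sigma^2/5$.

\medskip\noindent
(ii) Let all four $m_a$ be equal and positive, so that $\sigma_4=\sigma^2/4$.
With $e^a=(dy^a+i\,dy^{a+3})/\sqrt2$ we have
$G=\sqrt\sigma\,(dy^{123}+i\,dy^{456})$. Then
$P=\sigma\,{\rm diag}(1,1,1,-1,-1,-1)$ and $A=0$. The operator $W$ equals
$\sigma$ on the six two-forms lying within one of the two three-planes, and
vanishes on the other nine. Hence $C$ has eigenvalues $\frac35\sigma$ and
$-\frac25\sigma$ on these spaces, and $C^2=\frac{72}5\sigma^2$. Both sides of
(\ref{quartic}) equal $\frac{23}{40}\sigma^2$.

\section{A Self-Similar Cloud}

For $\lambda>0$, consider the function $\frac\lambda2\sum|y_a|^2-F$ on
$(\mathbb R^3)^n$. It diverges to $+\infty$ at infinity and at collisions, so it
has a minimum. There
\begin{equation}\label{central}
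\frac{\partial F}{\partial y_a}=\sum_{b\ne a}\frac{y_a-y_b}{|y_a-y_b|^2}
=\lambda y_a .
\end{equation}
Summing over $a$ gives $\sum y_a=0$, and contracting with $y_a$ gives
$\lambda=n/X^2$. Equation (\ref{central}) with $\lambda=n/X^2$ is preserved by
rescaling. So $y_a(t)=y_a(0)X(t)/X_0$ solves (\ref{motion}) whenever
$\ddot X+3H\dot X=-\gamma n/X$.

At the minimum the Laplacian with respect to each $y_a$ is nonnegative. In three
dimensions $\nabla^2\ln y=1/y^2$, and therefore
\begin{equation}
\sum_{b\ne a}\frac1{|y_a-y_b|^2}\le3\lambda=\frac{3n}{X^2}.
\end{equation}
This gives the first inequality in (\ref{spacing}). Applying the Cauchy-Schwarz
inequality to (\ref{central}) gives $\lambda|y_a|\le\sqrt{3\lambda n}$, which is
the second.

\begin{thebibliography}{99}

\bibitem{DKV} O.~DeWolfe, S.~Kachru and H.~Verlinde, ``The giant inflaton,''
hep-th/0403123.

\bibitem{GKP} S.~Giddings, S.~Kachru and J.~Polchinski, ``Hierarchies from fluxes
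in string compactifications,'' hep-th/0105097.

\bibitem{KS} I.~Klebanov and M.~Strassler, ``Supergravity and a confining gauge
theory: duality cascades and $\chi$SB-resolution of naked singularities,''
hep-th/0007191.

\bibitem{KPV} S.~Kachru, J.~Pearson and H.~Verlinde, ``Brane/flux annihilation and
the string dual of a non-supersymmetric field theory,'' hep-th/0112197.

\bibitem{MMPPS} B.~Michel, E.~Mintun, J.~Polchinski, A.~Puhm and P.~Saad,
``Remarks on brane and antibrane dynamics,'' arXiv:1412.5702.

\bibitem{BGKM} I.~Bena, M.~Gra\~na, S.~Kuperstein and S.~Massai, ``Giant tachyons
in the landscape,'' arXiv:1410.7776.

\bibitem{BBT} I.~Bena, J.~Bl{\aa}b\"ack and D.~Turton, ``Loop corrections to the
antibrane potential,'' arXiv:1602.05959.

\bibitem{Lust} S.~L\"ust, ``How many anti-branes fit in a Klebanov-Strassler
throat?,'' arXiv:2612.25294.

\bibitem{GSV} F.~F.~Gautason, M.~Schillo and T.~Van Riet, ``Is inflation from
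unwinding fluxes IIB?,'' arXiv:1611.07037.

\bibitem{DS} J.~Diaz Dorronsoro and M.~Schillo, ``Towards an explicit model of
large field inflation,'' arXiv:1712.04466.

\bibitem{PS} J.~Polchinski and M.~Strassler, ``The string dual of a confining
four-dimensional gauge theory,'' hep-th/0003136.

\bibitem{FM} D.~Freedman and J.~Minahan, ``Finite temperature effects in the
supergravity dual of the ${\cal N}=1^*$ gauge theory,'' hep-th/0007250.

\bibitem{GMS} S.~Gandhi, L.~McAllister and S.~Sj\"ors, ``A toolkit for perturbing
flux compactifications,'' arXiv:1106.0002.

\bibitem{GM} S.~Giddings and A.~Maharana, ``Dynamics of warped compactifications
and the shape of the warped landscape,'' hep-th/0507158.

\bibitem{BCPZ} B.~V.~Bento, D.~Chakraborty, S.~Parameswaran and I.~Zavala, ``A new
de Sitter solution with a weakly warped deformed conifold,'' arXiv:2105.03370.

\bibitem{DSS} G.~Dvali, Q.~Shafi and R.~Schaefer, ``Large scale structure and
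supersymmetric inflation without fine tuning,'' hep-ph/9406319.

\bibitem{Grana} M.~Gra\~na, ``D3-brane action in a supergravity background: the
fermionic story,'' hep-th/0202118.

\bibitem{BGKNP} I.~Bena, M.~Gra\~na, S.~Kuperstein, P.~Ntokos and M.~Petrini,
``D3-brane model building and the supertrace rule,'' arXiv:1510.07039.

\bibitem{CW} S.~Coleman and E.~Weinberg, ``Radiative corrections as the origin of
spontaneous symmetry breaking,'' Phys.\ Rev.\ D {\bf7} (1973) 1888.

\bibitem{AAB} O.~Aharony, Y.~Antebi and M.~Berkooz, ``Open string moduli in KKLT
compactifications,'' hep-th/0508080.

\bibitem{DKPS} M.~Douglas, D.~Kabat, P.~Pouliot and S.~Shenker, ``D-branes and
short distances in string theory,'' hep-th/9608024.

\bibitem{Taylor} M.~Taylor-Robinson, ``Anomalies, counterterms and the
${\cal N}=0$ Polchinski-Strassler solutions,'' hep-th/0103162.

\end{thebibliography}

\end{document}
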